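\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\title[Mixing of noncommuting epimorphisms]
{A short proof of the mixing criterion for noncommuting epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short self-contained proof of the theorem of Bergelson and
Gorodnik which describes the mixing sets of epimorphisms of a compact
connected finite-dimensional abelian group by means of eigenvectors.
After the usual passage to characters, the proof uses only the binomial
theorem, the reduction of one polynomial modulo a prime, and elementary
linear algebra. We also correct a bound on the powers of the
epimorphisms that have to be tested.
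\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mixing sets of epimorphisms}
Consider a compact abelian group $X$ with Haar probability measure $m$.
By an {\it epimorphism} of $X$ we mean a continuous homomorphism of $X$
onto itself. Every such map preserves $m$. One says that a set
$\{T_1,\ldots,T_s\}$ of $s\ge 2$ epimorphisms is {\it mixing} when
$$
\lim_{n\to\infty} m(T_1^{-n}U_1\cap\cdots\cap T_s^{-n}U_s)
=m(U_1)\cdots m(U_s)
$$
for all measurable $U_1,\ldots,U_s\subset X$. Taking some of the $U_k$
equal to $X$, we see that the property passes to subsets.

F.~Ledrappier \cite{led} found three commuting automorphisms of a
totally disconnected group which are mixing in pairs but not as a
triple. By a result of K.~Schmidt \cite{sch}, connectedness rules this
out:

\begin{thm}[Schmidt]\label{th:schmidt}
If $X$ is connected, then finitely many commuting epimorphisms of $X$
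form a mixing set as soon as every two of them do.
\end{thm}

Without commutativity, pairs no longer suffice. V.~Bergelson and
A.~Gorodnik \cite{bg} found the sharp substitute:

\begin{thm}[Bergelson, Gorodnik]\label{th:d+1}
Suppose that $X$ is connected and has finite dimension $d\ge 1$. A finite
set of more than $d$ epimorphisms of $X$ is mixing iff all of its
$(d+1)$-element subsets are.
\end{thm}

They derive this from their main result, Theorem \ref{th:main} below.
The purpose of this note is to give a simple proof of that result.

\subsection{Mixing and eigenvectors}\label{sub:eigen}
From now on $X$ is connected and $\dim X=d$, $1\le d<\infty$. Its
character group $\hat X$ is then torsion free of rank $d$, and we fix an
identification under which $\mathbb{Z}^d\subset\hat X\subset\mathbb{Q}^d$.
For an epimorphism $T$, the injective map $\chi\mapsto\chi\circ T$ of
$\hat X$ is given by a matrix $\hat T\in\mathrm{GL}(d,\mathbb{Q})$.
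Eigenvectors are understood to be nonzero and to have complex entries.

\begin{thm}[Bergelson, Gorodnik]\label{th:main}
For epimorphisms $T_1,\ldots,T_s$ of $X$, the following conditions are
equivalent:
\begin{enumerate}
\item[(a)] The set $\{T_1,\ldots,T_s\}$ is not mixing.
\item[(b)] For some $l\ge 1$, some $\lambda\in\mathbb{C}$, and some
distinct indices $k_1,\ldots,k_r$, one can choose a
$\lambda$-eigenvector of each of
$\hat T_{k_1}^l,\ldots,\hat T_{k_r}^l$ so that these $r$ vectors are
linearly dependent over $\mathbb{Q}$.
\end{enumerate}
\end{thm}

This is \cite[Theorem~1.3]{bg}. (All references to \cite{bg} are to the
arXiv version of December 2005; we have not compared the journal
version.) Our argument also yields \cite[Corollary~1.9]{bg}, which was
originally extracted from the proof of the theorem:

\begin{cor}\label{c:limit}
Given epimorphisms $T_1,\ldots,T_s$ of $X$, there is $l\ge 1$ such that,
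for all $f_1,\ldots,f_s\in L^\infty(X)$, the sequence
\begin{equation}\label{eq:In}
I_n(f_1,\ldots,f_s)=\int_X (f_1\circ T_1^n)\cdots(f_s\circ T_s^n)\,dm
\end{equation}
converges as $n\to\infty$ along each residue class modulo $l$.
\end{cor}

Condition (b) has to be checked for only one exponent. Let $\phi$ be
Euler's function, and let $l_d$ be the least common multiple of the
finitely many $q\ge 1$ with $\phi(q)\le d^2$.

\begin{cor}\label{c:one}
In Theorem \ref{th:main}(b) one may take $l=l_d$.
\end{cor}

\begin{rmk}{\rm
According to \cite[Remark~1.4]{bg}, it is enough to consider the
exponents $l$ that themselves satisfy $\phi(l)\le d^2$. This is not so
(see Example \ref{ex:phi} below), and Corollary \ref{c:one} is a correct
replacement.
}\end{rmk}

\subsection{Mixing and linear recurrences}
The proof in \cite{bg} expands the powers $\hat T_k^n$ along root
subspaces over a number field. It then separates the eigenvalues using
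the absolute values of that field, Galois conjugation, and Kronecker's
lemma. The separation step, from (2.8) to (2.9) in \cite{bg}, is stated
without proof. It does not follow from a comparison of sizes alone,
since terms of equal size may nearly cancel. It can be justified by the
Skolem--Mahler--Lech theorem \cite{sko,mah,lech} on zeros of linear
recurrences; Schmidt's paper \cite{sch} likewise rests on Mahler's
theorem. Some arithmetic of this kind cannot be avoided, because Theorem
\ref{th:main} implies Skolem's theorem for nondegenerate integer
recurrences (see Example \ref{ex:skolem} below).

We do not quote any of these results. All the arithmetic we need is in
Lemma \ref{l:binom}, which is proved in a few lines. The lemma produces
an invariant subspace directly, and any eigenvector in that subspace
verifies (b). As a result, the proof of Theorem \ref{th:main} involves
no root subspaces, number fields, roots of unity, or $p$-adic analysis.

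The ingredients have the following sources. Lemma \ref{l:char} is
standard and is stated in \cite[Lemma~2.1]{bg}. Passing to a power that
is congruent to the identity modulo $p$ is Skolem's method \cite{sko}.
Lemma \ref{l:binom} is the key step in G.~Hansel's elementary proof of
the Skolem--Mahler--Lech theorem \cite{han} (see also
\cite[Chapter~6]{br} and \cite{tao}), and it is a special case of
Strassmann's theorem \cite{str}. In proving it we use Strassmann's index
$D$ and Hansel's truncation to a polynomial, but we replace the removal
of zeros one at a time by a single reduction modulo $p$. Looking for an
eigenvector in the kernel of a linear map is the
Popov--Belevitch--Hautus observability test of control theory
\cite{hau}; Skolem's theorem has been applied to observability in
\cite{jhk}. Our contribution is the short route to Theorem
\ref{th:main} obtained by combining these ideas.

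\subsection{}
Section \ref{sec:proof} contains the complete proof of Theorem
\ref{th:main}. Theorem \ref{th:d+1} and the two corollaries are deduced
in Section \ref{sec:cor}, and the two examples mentioned above are
worked out in Section \ref{sec:ex}.

\section{Mixing and binomial sums
(proof of Theorem \ref{th:main})}\label{sec:proof}

Define linear maps $A:(\mathbb{C}^d)^s\to(\mathbb{C}^d)^s$ and
$L:(\mathbb{C}^d)^s\to\mathbb{C}^d$ by
\begin{align*}
A(x_1,\ldots,x_s)&=(\hat T_1x_1,\ldots,\hat T_sx_s),\\
L(x_1,\ldots,x_s)&=x_1+\cdots+x_s.
\end{align*}
For each $l$, condition (b) says precisely that
\begin{equation}\label{eq:ker}
\hbox{$\ker L$ contains an eigenvector of $A^l$.}
\end{equation}
Indeed, the nonzero components of such an eigenvector are eigenvectors
of the corresponding $\hat T_k^l$ which have a common eigenvalue and add
up to zero. Conversely, the terms of a nontrivial linear relation among
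the vectors in (b), padded with zeros, form an eigenvector of $A^l$ in
$\ker L$. This also shows that (b) is unchanged if dependence over
$\mathbb{Q}$ is replaced by dependence over $\mathbb{C}$.

\begin{lem}\label{l:char}
Condition {\rm (a)} holds iff there is a nonzero
$x\in(\mathbb{Q}^d)^s$ with $LA^nx=0$ for infinitely many $n\ge 1$.
\end{lem}

\begin{proof}
By H\"older's inequality, the multilinear forms (\ref{eq:In}) satisfy
\begin{equation}\label{eq:holder}
|I_n(f_1,\ldots,f_s)|\le\|f_1\|_{L^s}\cdots\|f_s\|_{L^s}.
\end{equation}
Therefore, the convergence
$I_n(f_1,\ldots,f_s)\to\prod_k\int f_k\,dm$ for all $f_k\in L^s(X)$ can
be tested on any family with dense linear span. Testing on indicator
functions gives the definition of mixing. Now test on a tuple of
characters $x\in\hat X^s$. Then $I_n$ equals $1$ if $LA^nx=0$ and $0$
otherwise, while the product of the integrals equals $1$ if $x=0$ and
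$0$ otherwise. So mixing fails iff $LA^nx=0$ infinitely often for some
nonzero $x\in\hat X^s$. Finally, every rational vector has a positive
integer multiple in $\hat X^s$.
\end{proof}

\begin{lem}\label{l:binom}
Let $p$ be an odd prime, and let $c_0,c_1,\ldots$ be integers, not all
zero. Then
$$
u_n=\sum_{j=0}^n\binom{n}{j}p^jc_j
$$
vanishes for only finitely many $n\ge 0$.
\end{lem}

\begin{proof}
Put $a_j=p^jc_j/j!$, and let $v$ be the $p$-adic valuation on
$\mathbb{Q}$, with $v(0)=\infty$. Since
$v(j!)=\sum_{i\ge 1}\lfloor j/p^i\rfloor\le j/2$, we have
$v(a_j)\to\infty$. Hence there is a last index $D$ at which $v(a_j)$
takes its least value, and $a_D\ne 0$.

Suppose that $u_n$ has $D+1$ zeros $n_0<\cdots<n_D$. Then $n_D\ge D$.
Consider the polynomial
$$
P(t)=\sum_{j=0}^{n_D}\frac{a_j}{a_D}\,t(t-1)\cdots(t-j+1).
$$
By the choice of $D$, its coefficients lie in the ring
$\mathbb{Z}_{(p)}$ of fractions with denominator prime to $p$, and its
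reduction modulo $p$ is monic of degree $D$. On the other hand,
$P(n)=u_n/a_D$ for $n=0,\ldots,n_D$, so $P$ is divisible in
$\mathbb{Z}_{(p)}[t]$ by the monic polynomial $(t-n_0)\cdots(t-n_D)$.
Modulo $p$, a monic polynomial of degree $D+1$ thus divides one of
degree $D$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(b)$\Rightarrow$(a): An eigenvector as in (\ref{eq:ker}) is a nonzero
solution of the linear system $LA^{ln}x=0$, $n\ge 1$. The system has
rational coefficients, so it also has a nonzero rational solution. Now
apply Lemma \ref{l:char}.

(a)$\Rightarrow$(b): Take $x$ as in Lemma \ref{l:char}. Multiplying $A$
and $x$ by positive integers affects neither the equation $LA^nx=0$ nor
(\ref{eq:ker}), so we may assume that both have integer entries. Choose
an odd prime $p$ not dividing $\det A$, and let $l$ be the order of $A$
in the finite group $\mathrm{GL}(sd,\mathbb{Z}/p\mathbb{Z})$. Then
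$$
A^l=\mathrm{id}+pB
$$
with an integer matrix $B$. By the pigeonhole principle, there is
$r\in\{0,\ldots,l-1\}$ such that $LA^{r+ln}x=0$ for infinitely many
$n\ge 0$. Put $y=A^rx\ne 0$. The binomial theorem gives
\begin{equation}\label{eq:binom}
LA^{r+ln}x=\sum_{j=0}^n\binom{n}{j}p^j\,LB^jy.
\end{equation}
Applying Lemma \ref{l:binom} to each coordinate, we obtain $LB^jy=0$ for
all $j\ge 0$. Thus the complex span of $y,By,B^2y,\ldots$ is a nonzero
$B$-invariant subspace of $\ker L$. It contains an eigenvector of $B$,
which is also an eigenvector of $A^l=\mathrm{id}+pB$. This is
(\ref{eq:ker}).
\end{proof}

\section{Proofs of Theorem \ref{th:d+1} and of the corollaries}
\label{sec:cor}

\begin{proof}[Proof of Theorem \ref{th:d+1}]
Subsets of a mixing set are mixing. If the given set is not mixing, take
eigenvectors as in Theorem \ref{th:main}(b). They lie in $\mathbb{C}^d$,
so at most $d+1$ of them are already dependent over $\mathbb{C}$. Any
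$(d+1)$-element subset containing the corresponding epimorphisms
satisfies (b), and hence is not mixing.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:limit}]
Choose $p$ and $l$ as in the proof of (a)$\Rightarrow$(b); this choice
does not involve $x$. For every $x\in\hat X^s$ and $0\le r<l$, formula
(\ref{eq:binom}) and Lemma \ref{l:binom} show that $LA^{r+ln}x$ vanishes
either for all $n$ or for finitely many $n$. So $I_{r+ln}$ is eventually
constant on each tuple of characters. By (\ref{eq:holder}) and the
density of trigonometric polynomials, it converges on every tuple of
functions in $L^s(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:one}]
For $\lambda\ne 0$ the polynomial $t^l-\lambda$ has simple roots. Hence,
for any invertible matrix $M$ and any eigenvalue $\lambda$ of $M^l$,
\begin{equation}\label{eq:split}
\ker(M^l-\lambda)=\bigoplus_{\mu^l=\lambda}\ker(M-\mu).
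\end{equation}
A quotient of two eigenvalues of $A$ has degree at most $d^2$ over
$\mathbb{Q}$. If it is a root of unity, then its order $q$ satisfies
$\phi(q)\le d^2$ and therefore divides $l_d$. It follows that distinct
eigenvalues of $M=A^{l_d}$ have distinct $l$-th powers for every $l\ge 1$.
By (\ref{eq:split}), each eigenvector of $M^l$ is then an eigenvector of
$M$. Since an eigenvector of $A^l$ is an eigenvector of $M^l$, condition
(\ref{eq:ker}) for any $l$ implies the same condition for $l_d$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{exa}[cf. Lemma \ref{l:binom}]\label{ex:skolem}
Let $(u_n)_{n\ge 0}$ be an integer sequence, not identically zero, with
$$
u_{n+d}=b_1u_{n+d-1}+\cdots+b_du_n,
$$
where $d\ge 2$, $b_i\in\mathbb{Z}$, and $b_d\ne 0$. Assume that no
quotient of two distinct characteristic roots is a root of unity. Then
Theorem \ref{th:main}, applied to two epimorphisms of $\mathbb{T}^d$,
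implies that $(u_n)$ has finitely many zeros.
\end{exa}

Let $M$ be the companion matrix of the recurrence and
$x=(u_0,\ldots,u_{d-1})\ne 0$, so that $M^nx=(u_n,\ldots,u_{n+d-1})$.
Let $e=(0,\ldots,0,1)$, define $g\in\mathrm{SL}(d,\mathbb{Z})$ by
$gz=z+z_1e$, and take $\hat T_1=M$ and $\hat T_2=gMg^{-1}$. The
eigenspaces of $M$ are the lines spanned by
$w_\mu=(1,\mu,\ldots,\mu^{d-1})$, where $\mu$ is a characteristic root.
By (\ref{eq:split}), the $\mu^l$-eigenspaces of $\hat T_1^l$ and
$\hat T_2^l$ are spanned by $w_\mu$ and $gw_\mu=w_\mu+e$ respectively.
These two vectors are independent, so $\{T_1,T_2\}$ is mixing. Since
$$
\hat T_1^n(-x)+\hat T_2^n(gx)=(g-\mathrm{id})M^nx=u_ne,
$$
the claim follows from Lemma \ref{l:char}.

\begin{exa}[cf. Corollary \ref{c:one}]\label{ex:phi}
There is a pair of automorphisms of $\mathbb{T}^{36}$ which is not
mixing, although condition {\rm (b)} of Theorem \ref{th:main} fails for
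every $l$ with $\phi(l)\le 36^2$.
\end{exa}

Let $\hat T_1$ be a permutation matrix with cycles of lengths $5$, $7$,
$11$, and $13$; it has order $5005$. The vector $w=(1,2,\ldots,36)$ is
the first member of some basis of $\mathbb{Z}^{36}$. Let $\hat T_2$ act
in that basis as a single unipotent Jordan block fixing $w$. For every
$l\ge 1$, the only eigenvalue of $\hat T_2^l$ is $1$, and its eigenspace
is $\mathbb{C}w$. Thus (b) holds with exponent $l$ iff $\hat T_1^lw=w$,
that is, iff $5005$ divides $l$. In particular, the pair is not mixing,
and every such $l$ satisfies $\phi(l)\ge\phi(5005)=2880>36^2$.

\end{document}
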